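# The Exact Onset of Faraday Waves under Triangle-Wave Forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized Navier–Stokes equations for a fluid whose container is driven by a triangle wave, keeping the viscous memory that the transfer-matrix treatment omits. The threshold is given by an explicit series. For a deep fluid and a symmetric triangle wave, we prove that the onset is subharmonic at every viscosity, surface tension and frequency. Harmonic tongues, previously thought to be absent, do occur, but they always lie above onset.

## I. Introduction

The flat surface of a vertically shaken fluid gives way to standing waves, called Faraday waves, when the shaking is strong enough. For an ideal fluid, each wavenumber obeys a Mathieu equation [1]. For a viscous fluid, the equation acquires a memory [2,3], and the threshold is usually found by numerically truncating an infinite matrix [4].

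Bechhoefer and Johnson [5] proposed driving the container with a triangle wave, so that its acceleration is a train of delta functions. They joined free normal modes across each kick and obtained a $2\times2$ transfer matrix. For a symmetric triangle wave they found only subharmonic tongues.

We have two reasons for returning to this problem. First, it has not been solved for the Navier–Stokes equations. Huepe and Silber noticed that the bulk flow cannot in general be matched across the kicks in this way (as reported in [6]). Catllá, Porter and Silber [6] therefore worked with a weak-viscosity model that has no memory, and again found no harmonic tongues.

Second, to our knowledge it has not been proved for any waveform that the onset in a deep fluid is subharmonic at all viscosities. For sinusoidal forcing, Chen and Viñals [7] derived an exact implicit equation for the threshold, but they restricted the response to be subharmonic. Other analytical results concern low viscosity [8] or the lubrication regime [3,9], and the rigorous work of [10] concerns a range of parameters in which the surface is stable. The question is a real one, since shallow layers can have a harmonic onset [8,11].

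Our main result is the following. Let a deep fluid have kinematic viscosity $\nu>0$, gravity $g>0$, and surface tension per unit density $\sigma\ge0$. Lamb's dispersion function is

$$D(s)=(s+2\nu k^2)^2-4\nu^2k^3\sqrt{k^2+s/\nu}+\omega_0^2,\qquad \omega_0^2=gk+\sigma k^3. \tag{1}$$

Let the container follow a symmetric triangle wave of angular frequency $\omega$, with velocity $\pm V/2$, and put

$$V_S(k)=\frac{\pi}{\omega k}\left|\sum_{n=-\infty}^{\infty}\frac{1}{D\big((4n+1)\,i\omega/2\big)}\right|^{-1},\qquad V_c=\min_{k>0}V_S(k). \tag{2}$$

*For $V<V_c$, every wavenumber decays exponentially. At $V=V_c$, the only Floquet multiplier of modulus at least one is $-1$. For $V>V_c$, the surface is unstable. Moreover $V_c<2\pi\nu k_0$, where $\omega_0(k_0)=\omega/2$.*

The last inequality says that the weak-damping threshold $2\pi\nu k_0$ of [6] is a strict upper bound at every viscosity.

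In Section II, we solve a kicked oscillator with memory and find conditions under which its unstable multipliers are real. In Section III, we apply this to the fluid, prove the main result, and exhibit the harmonic tongues. In Section IV, we treat asymmetric triangle waves. Section V is a brief conclusion.

## II. A Mathieu Equation with Memory and Delta-Function Forcing

Let $L\ge L_0>0$ be a self-adjoint operator on a Hilbert space, and let $u_0$ be a unit vector. We study

$$\dot\zeta=\langle u_0,u\rangle,\qquad \dot u+Lu=-[\omega_0^2+f(t)]\,\zeta\,u_0. \tag{3}$$

In one dimension this is the damped Mathieu equation. We show in Section III that each wavenumber of a fluid of any depth obeys Eq. (3) exactly.

Write

$$Y(s)=\langle u_0,(s+L)^{-1}u_0\rangle=\int\frac{d\mu(x)}{s+x},$$

where $\mu$ is a probability measure on $[L_0,\infty)$. When $f=0$, the quadratic form

$$\|u\|^2+\omega_0^2|\zeta|^2+2\eta_0\,{\rm Re}\,\bar\zeta\langle L^{-1}u_0,u\rangle$$

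is positive definite for small $\eta_0>0$. Its time derivative is at most

$$-2L_0\|u\|^2+2\eta_0\big(\|u\|^2/L_0+|\zeta|\,\|u\|-\omega_0^2Y(0)|\zeta|^2\big),$$

which is negative definite for small $\eta_0$. Free solutions therefore decay like $Ce^{-\eta t}$, with constants controlled by $L_0$, $\omega_0$ and $Y(0)$.

Let $G(t)$ be the free solution $\zeta(t)$ with $\zeta(0)=0$ and $u(0)=u_0$, and set $G=0$ for $t<0$. Energy decay gives $|\dot G|\le1$. The Laplace transform of $G$ is $1/D(s)$, where

$$D(s)=\omega_0^2+s/Y(s).$$

For $\vartheta>0$, the Cauchy–Schwarz inequality gives $|Y(i\vartheta)|^2\le\int d\mu/(x^2+\vartheta^2)=-{\rm Im}\,Y(i\vartheta)/\vartheta$. Also ${\rm Re}\,Y(i\vartheta)>0$. Hence

$${\rm Re}\,D(i\vartheta)\le\omega_0^2-\vartheta^2,\qquad {\rm Im}\,D(i\vartheta)>0. \tag{4}$$

### A. A periodic sequence of kicks

Let $f$ have period $T=2\pi/\omega$, with kicks $\varepsilon_j\delta(t-t_j)$, $j=1,\dots,N$, in each period. At a kick, $\zeta$ is continuous and $u$ changes by $-\varepsilon_j\zeta u_0$.

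The one-period map differs from the free one by an operator of finite rank. Its spectrum in $|\lambda|\ge1$ thus consists of finitely many eigenvalues, the Floquet multipliers. If there are none, all solutions decay exponentially, and we call the system stable.

A Floquet solution with $|\lambda|\ge1$ is bounded as $t\to-\infty$. It is therefore the sum of the responses to all earlier kicks:

$$\zeta(t)=-\sum_j\varepsilon_j\zeta(t_j)\,\Gamma(t-t_j),\qquad \Gamma(t)=\sum_{n=-\infty}^\infty\lambda^{-n}G(t+nT).$$

Conversely, any nonzero set of values $\zeta(t_j)$ consistent with this equation defines a Floquet solution. So the multipliers with $|\lambda|\ge1$ are exactly the roots of the $N\times N$ determinant

$$\det\big[\delta_{ij}+\varepsilon_j\Gamma(t_i-t_j)\big]=0. \tag{5}$$

On the unit circle, with $\lambda=e^{i\vartheta T}$, Poisson summation gives

$$\Gamma(t)=\frac1T\sum_n\frac{e^{i(\vartheta+n\omega)t}}{D(i\vartheta+in\omega)}. \tag{6}$$

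The series converges absolutely, by Eq. (4). This way of sampling an impulse response is familiar from the theory of sampled-data control.

### B. Kicks of alternating sign

Now take a kick $+\varepsilon$ at $t=0$ and a kick $-\varepsilon$ at $t=t_1$, and put $t_2=T-t_1$. Equation (5) becomes

$$\varepsilon^2F(\lambda)=1,\qquad F=\Gamma(0)^2-\Gamma(t_1)\Gamma(-t_1). \tag{7}$$

The function $F$ is analytic for $|\lambda|>e^{-\eta T}$, is real on the real axis, and vanishes at infinity. Two facts follow.

- As $\varepsilon$ increases from zero, roots can enter $|\lambda|\ge1$ only through the unit circle.
- If $\varepsilon^2F(1)>1$ or $\varepsilon^2F(-1)>1$, there is a real root outside the circle.

Put $\tau=T/2$ and

$$R(w)=\sum_{m\ge1}G(m\tau)w^m,\qquad R(e^{-i\vartheta\tau})=\frac1\tau\sum_n\frac1{D(i\vartheta+2in\omega)}. \tag{8}$$

For equally spaced kicks, $t_1=\tau$, write $\lambda=w^{-2}$ and let $R_e,R_o$ be the even and odd parts of $R$. Then $\Gamma(0)=R_e$, $\Gamma(\tau)=R_o/w$ and $\Gamma(-\tau)=wR_o$, so that

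$$F=R_e^2-R_o^2=R(w)R(-w). \tag{9}$$

In particular $F(-1)=|R(i)|^2$. The oscillator is subharmonically unstable whenever

$$\varepsilon>\varepsilon_S\equiv1/|R(i)|. \tag{10}$$

### C. Excluding the other instabilities

Without memory, the one-period map is a $2\times2$ matrix with determinant less than one, so unstable multipliers are automatically real. With memory, this needs an argument.

Suppose first that $\mu$ has finitely many atoms. Between consecutive poles, $Y$ decreases from $+\infty$ to $-\infty$ and has one zero $z_j<0$. The function $s+\omega_0^2Y$ is negative at $z_j$, so it has a zero $s_j$ between $z_j$ and the pole on its left. Label these pairs by $j\ge3$. The function $s+\omega_0^2Y$ has just two further zeros, $s_1$ and $s_2$, which are either real or of the form $-\gamma\pm i\Omega$. Thus

$$\frac1{D(s)}=\frac1{(s-s_1)(s-s_2)}\prod_{j\ge3}\frac{s-z_j}{s-s_j}. \tag{11}$$

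This is a one-wavenumber counterpart of Krein's observation that a viscous fluid has only finitely many oscillatory modes [12].

Put $\xi_j=e^{s_j\tau}$ and $y_j=\xi_j^2$, and assume for now that the $y_j$ are distinct. Then $G(t)=\sum c_je^{s_jt}$ for $t\ge0$, with $\sum c_j=0$. Because the $s_j$ and $z_j$ interlace, the product in Eq. (11) has negative residues. That is,

$$c_j(s_j-s_1)(s_j-s_2)<0\qquad(j\ge3). \tag{12}$$

It follows that $m_j\equiv-c_j(\xi_j-\xi_1)(\xi_j-\xi_2)\ge0$. In the same way $c_jP(y_j)\le0$, where $P(\lambda)=(\lambda-y_1)(\lambda-y_2)$.

We continue $R$ as the rational function $\sum c_j/(1-\xi_jw)$. Comparing Taylor coefficients gives

$$(1-\xi_1w)(1-\xi_2w)\,R(w)=w\Big[G(\tau)-w\sum_{j\ge3}\frac{m_j}{1-\xi_jw}\Big]. \tag{13}$$

The factor multiplying $R$ is positive for real $w\le1$. Therefore

$$G(\tau)>0\ \Longrightarrow\ R(w)<0\quad\text{for all }w<0. \tag{14}$$

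Next we expand $F$ in partial fractions, for general $t_1$. With $\alpha_j=e^{s_jt_1}$ and $\beta_j=e^{s_jt_2}$,

$$\Gamma(0)=\sum\frac{\lambda c_j}{\lambda-y_j}=\sum\frac{y_jc_j}{\lambda-y_j},\qquad \Gamma(t_1)=\sum\frac{\lambda\alpha_jc_j}{\lambda-y_j},\qquad \Gamma(-t_1)=\sum\frac{\beta_jc_j}{\lambda-y_j}.$$

Symmetrizing the double sum in Eq. (7), we find

$$\frac F\lambda=\frac12\sum_{j,l}\frac{c_jc_l(\alpha_j-\alpha_l)(\beta_j-\beta_l)}{(\lambda-y_j)(\lambda-y_l)}=\sum_j\frac{c_j\Psi_j}{\lambda-y_j},$$

where

$$\Psi_j=\sum_{l\ne j}c_l\,\frac{(\alpha_j-\alpha_l)(\beta_j-\beta_l)}{y_j-y_l}. \tag{15}$$

Antisymmetry gives $\sum c_j\Psi_j=0$ and $\sum c_j\Psi_jy_j=-G(t_1)G(t_2)$. Multiplying Eq. (7) by $P(\lambda)/\lambda$ now yields

$$\lambda+\frac{y_1y_2}{\lambda}-y_1-y_2+\varepsilon^2G(t_1)G(t_2)=\varepsilon^2\sum_{j\ge3}\frac{d_j}{\lambda-y_j},\qquad d_j=c_jP(y_j)\Psi_j. \tag{16}$$

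With the right side deleted, this is the trace condition of [5,6]. The right side is the effect of memory. The imaginary part of Eq. (16) reads

$${\rm Im}\,\lambda\,\Big[1-\frac{y_1y_2}{|\lambda|^2}+\varepsilon^2\sum_{j\ge3}\frac{d_j}{|\lambda-y_j|^2}\Big]=0. \tag{17}$$

If $\Psi_j\le0$ for all $j\ge3$, then all $d_j\ge0$, and every root with $|\lambda|>e^{-\eta T}$ is real.

For equally spaced kicks,

$$\Psi_j=\sum_lc_l\,\frac{\xi_j-\xi_l}{\xi_j+\xi_l}=2R(-1/\xi_j).$$

By Eq. (14), this is negative when $G(\tau)>0$.

To reach a general $\mu$, approximate it weakly by finitely supported probability measures on $[L_0,\infty)$. Shift $\omega_0$ and $T$ by amounts tending to zero so that the $y_j$ are distinct. This is possible because multiple $s_j$ occur for only finitely many $\omega_0$ (the roots are simple at $\omega_0=0$), and distinct $s_j$ give distinct $y_j$ unless $\Omega T$ is a multiple of $\pi$.

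The approximating responses have a common Lipschitz constant and a common exponential bound, and their Laplace transforms converge. They therefore converge uniformly to $G$, and the corresponding functions $F$ converge uniformly on a neighborhood of $|\lambda|\ge1$. By Hurwitz's theorem, the absence of non-real roots passes to the limit.

Equation (13) at $w=1$ also gives $G(\tau)\ge(1-e^{-\eta\tau})^2R(1)$ whenever $R(1)>0$, and this too passes to the limit. Hence

$$R(1)>0\ \Longrightarrow\ G(\tau)>0\ \Longrightarrow\ R(-1)\le0. \tag{18}$$

So if $R(1)>0$, all multipliers with $|\lambda|\ge1$ are real, and $F(1)=R(1)R(-1)\le0$ rules out $\lambda=1$. We conclude:

**(A)** *For equally spaced kicks with $R(1)>0$, the oscillator is stable for $\varepsilon<\varepsilon_S$. At $\varepsilon=\varepsilon_S$, its only multiplier with $|\lambda|\ge1$ is $-1$.*

The hypothesis holds whenever the natural frequency does not exceed the driving frequency. Indeed, Eqs. (4) and (8) show that

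$$\omega_0\le\omega\ \Longrightarrow\ \tau R(1)>\frac1{\omega_0^2}-\frac2{\omega^2}\sum_{n\ge1}\frac1{4n^2-1}=\frac1{\omega_0^2}-\frac1{\omega^2}\ge0. \tag{19}$$

## III. The Faraday Threshold for a Triangle Wave

### A. Equations of motion

Let the fluid have depth $h\le\infty$, and let $X(t)$ be the height of the container. For horizontal wavenumber $k$, the vertical velocity $u(z,t)$ and the surface displacement $\zeta(t)$ obey [4,7]

$$[\partial_t-\nu(\partial_z^2-k^2)](\partial_z^2-k^2)u=0,$$

with $u=u'=0$ at $z=-h$. At $z=0$,

$$\dot\zeta=u,\qquad u''+k^2u=0,\qquad(\partial_t-\nu\partial_z^2+3\nu k^2)u'=-k^2(g+\sigma k^2+\ddot X)\zeta.$$

The vertical vorticity decouples and decays.

Put $K=k\tanh kh$. On functions vanishing at the bottom, define

$$\langle u,\varphi\rangle=\frac K{k^2}\int(\bar u'\varphi'+k^2\bar u\varphi)\,dz.$$

Let $L$ be the operator of the viscous dissipation form

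$$\frac{\nu K}{k^2}\int\big(|u''+k^2u|^2+4k^2|u'|^2\big)\,dz,\qquad u(-h)=u'(-h)=0.$$

By Korn's inequality, $L\ge L_0>0$. The potential flow $u_0=\sinh k(z+h)/\sinh kh$ satisfies $\langle u_0,\varphi\rangle=\varphi(0)$, and so has unit norm.

Multiply the bulk equation by a test function and integrate by parts. The boundary terms are exactly the two stress conditions. The result is Eq. (3), with

$$\omega_0^2=K(g+\sigma k^2),\qquad f=K\ddot X.$$

A triangle wave whose velocity jumps by $\pm V$ thus gives the kicks of Section II B, with $\varepsilon=KV$. All of Section II applies at any depth and viscosity.

For the rest of this section, $h=\infty$ and the triangle wave is symmetric. To compute $Y$, substitute the profile $(s+2\nu k^2)e^{kz}-2\nu k^2e^{qkz}$, where $q=\sqrt{1+s/\nu k^2}$ and ${\rm Re}\,q>0$. It satisfies the bulk equation and the tangential-stress condition, and the normal-stress condition gives Eq. (1). By Eq. (8), $\varepsilon_S/k$ is the function $V_S(k)$ of Eq. (2).

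### B. The response to one kick

We recast the solution of the viscous initial-value problem, due to Prosperetti [13], in a form suited to estimates. In units with $\nu k^2=1$,

$$D=(q^2+1)^2-4q+\omega_0^2.$$

Deforming the Laplace inversion contour around the cut $s\le-1$ gives

$$G(t)=G_p(t)-\int_1^\infty e^{-xt}\,dM(x),\qquad dM=\frac{4\sqrt{x-1}\;dx}{\pi\{[(2-x)^2+\omega_0^2]^2+16(x-1)\}}. \tag{20}$$

Here $G_p$ comes from the zeros of $D$. Since $G(0)=0$, the total mass of $dM$ is $M=G_p(0)$.

For a zero $q=a+ib$ with $a,b>0$, the imaginary and real parts of $D=0$ give

$$b^2=a^2+1-1/a,\qquad\omega_0^2=4a^4+4a^2-a^{-2}.$$

Let $a_c$ be the real root of $a^3+a=1$, and let $\omega_c=0.762\ldots$ be the corresponding value of $\omega_0$. There is exactly one conjugate pair of zeros if $\omega_0>\omega_c$, and none otherwise. For real $q$, the function $D$ is convex, is positive at $q=0$ and $q=1$, and has minimum $\omega_0^2-\omega_c^2$ at $q=a_c$.

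*Overdamped modes*, $\omega_0\le\omega_c$. If $\omega_0<\omega_c$, there are two real zeros with $-1<s<0$. The slower one has a positive residue, and every other contribution to $G$ is negative and decays faster. Since $G(0)=0$, we have $G>0$ for $t>0$. The same holds at $\omega_0=\omega_c$, where $G_p=(M+Ct)e^{st}$ with $C=2/D''(s)>0$. Thus $R(1)>0$ for every overdamped mode.

*Oscillatory modes*, $\omega_0>\omega_c$. Put

$$v=\frac1a,\qquad B=\frac{b^2}{a^2}=1+v^2-v^3,\qquad p=1+2a|q|^2=1+\frac{2(1+B)}{v^3}=\frac{4+2v^2-v^3}{v^3}.$$

The condition $B>0$ forces $v<1.47$. At the zero $s=-\gamma+i\Omega$,

$$\gamma=2-v,\qquad\Omega=\frac{2\sqrt B}{v^2},\qquad D'(s)=2(s+2)-\frac2q=\frac{2b}{|q|^2}\big(\sqrt B+ip\big).$$

It follows that $G_p=Ae^{-\gamma t}\sin(\Omega t+\phi)$, with $\tan\phi=\sqrt B/p$ and

$$A\le\frac{p-1}{p\,\Omega}=\frac{v^2(1+B)}{\sqrt B\,(4+2v^2-v^3)},\qquad M=A\sin\phi\le\frac{v^2(p-1)}{2p^2}\le\frac{v^2}8. \tag{21}$$

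Also $v^4\omega_0^2=4+4v^2-v^6\le4+16/\sqrt{27}<64/9$, so that

$$\omega_0<8/(3v^2). \tag{22}$$

Equation (20) shows what the transfer matrix misses. A kick adds potential flow, which is not a combination of the two normal modes, and the remainder excites the continuous spectrum. The omission is serious. The threshold of [5] is proportional to $\Omega-2b=2b(a-1)$, which vanishes at $\omega_0=\sqrt7\,\nu k^2$. Every deep fluid has such a wavenumber.

### C. An upper bound for the subharmonic threshold

Put $\delta=2\nu k^2/\omega$ and $q_n=\sqrt{1+in/\delta}$. Then

$$D_n\equiv\frac{D(in\omega/2)}{(\omega/2)^2}=\frac{4\omega_0^2}{\omega^2}-n^2+4in\delta\,\frac{q_n}{1+q_n},$$

and

$$V_S=\frac{\pi\nu k}{2\delta|\Sigma|},\qquad\Sigma=\sum_{n=1,-3,5,-7,\dots}\frac1{D_n}. \tag{23}$$

Because $|q_n|\ge1$ and ${\rm Re}\,q_n>0$, the real part of $q_n/(1+q_n)$ lies between $1/2$ and $1$. Hence $2|n|\delta\le|{\rm Im}\,D_n|\le4|n|\delta$.

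Together with Eq. (4), this shows that $\Sigma$ is continuous in $k$, is bounded as $k\to0$, and is $O(k^{-2}\ln k)$ as $k\to\infty$. So $V_S\to\infty$ at both ends, and the minimum in Eq. (2) is attained and positive.

Let $k\le k_0$. By Eq. (4), every term of $\Sigma$ has nonpositive real part. The imaginary parts of the terms with $n\ne1$ total at most

$$\sum_{n=3,5,\dots}\frac{4n\delta}{(n^2-1)^2}=\frac\delta4$$

in absolute value. Therefore

$$|\Sigma|\ge\frac1{|D_1|}-\frac\delta4. \tag{24}$$

Write $\delta_0=2\nu k_0^2/\omega$. There are two cases.

- If $\delta_0\le3/4$, take $k=k_0$. Then $1/|D_1|=|1+1/q_1|/(4\delta)$. Since ${\rm Re}\,q_1>1$, we have ${\rm Re}(1/q_1)>|q_1|^{-2}=\delta/\sqrt{1+\delta^2}>\delta^2$. Equation (24) gives $|\Sigma|>1/(4\delta)$, so $V_S<2\pi\nu k_0$.
- If $\delta_0>3/4$, take the $k$ with $\delta=1/4$, for which $k<k_0/\sqrt3$. Here $q_1=\sqrt{1+4i}$, and $|D_1|\le|-1+iq_1/(1+q_1)|\approx1.34<3/2$. So $|\Sigma|>2/3-1/16>1/\sqrt3$, and $V_S=2\pi\nu k/|\Sigma|<2\pi\nu k_0$.

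In both cases,

$$V_c<2\pi\nu k_0. \tag{25}$$

As a check, expanding Eq. (23) for small $\delta_0$ gives $V_S(k_0)=2\pi\nu k_0[1-\sqrt{\delta_0/2}+O(\delta_0)]$. The relative correction is the one known for sinusoidal forcing [7,8].

### D. The remaining modes

Statement (A) covers all modes with $R(1)>0$. We now show:

**(B)** *A mode with $R(1)\le0$ is stable for $V\le4\nu k$.*

Return to units with $\nu k^2=1$. By Eq. (7), it suffices to prove that $|F|^{1/2}<1/4$ for $|\lambda|\ge1$. The mode is oscillatory by Section III B, and $\omega_0>\omega=\pi/\tau$ by Eq. (19). Equation (22) then gives

$$\tau>\ell v^2,\qquad\ell=3\pi/8. \tag{26}$$

We have $|G(t)|\le Ae^{-\gamma t}+Me^{-t}$, and $|F|\le|R_e|^2+|R_o|^2$ by Eq. (9). Summing the even and odd geometric series and using the triangle inequality in the plane, we get

$$|F|^{1/2}\le A\chi(\gamma\tau)+M\chi(\tau),\qquad\chi(x)^{-2}=2\sinh^2x\,(1+\tanh x).$$

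The inequalities $\sinh^2x\ge x^2(1+x^2/3)$ and $x\coth x\le1+x^2/3$ imply $1/\chi(x)\ge\sqrt2\,x(1+x/2)$. Since $\sqrt2\,\ell>1.666$ and $\ell/2>0.58$,

$$1.666\,|F|^{1/2}\le\frac{A/v^2}{H(v)}+\frac{M/v^2}{1+0.58v^2},\qquad H(v)=2-v+0.58\,v^2(2-v)^2. \tag{27}$$

We distinguish three ranges of $v$.

*(i) $v\le1$.* Here $B\ge1$ and $p\ge5$. Since $4+2v^2-v^3=2(1+B)+v^3$, Eq. (21) gives $A/v^2\le1/2$ and $M/v^2\le2/25$. With $x=1-v$,

$$H\ge1+x+\tfrac12(1-x^2)^2\ge\tfrac32+x-x^2\ge\tfrac32.$$

Thus $|F|^{1/2}\le(1/3+0.08)/1.666<0.249$.

*(ii) $1\le v\le5/4$.* Here $39/64\le B\le1$, so $(1+B)/\sqrt B<2.07$. Also $4+2v^2-v^3\ge5$. Hence $A/v^2<0.414$. The function $H$ is decreasing on this range, and $H(5/4)>1.25$. Thus

$$|F|^{1/2}\le\frac{0.414/1.25+0.125/1.58}{1.666}<0.247.$$

*(iii) $5/4\le v<1.47$.* Near critical damping, Eq. (27) is too weak, and we use the sign of $R(1)$ again. Since $\sum G(m\tau)\le0$,

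$$|F|^{1/2}\le\sum_{m\ge1}|G(m\tau)|\le2\sum_{m\ge1}G^-(m\tau), \tag{28}$$

where $G^-$ is the negative part of $G$. On this range, $B<0.61$ and $1.145<v^2(2-v)\le32/27$. We obtain three estimates.

- The ratio $\theta\equiv\gamma/\Omega=v^2(2-v)/(2\sqrt B)$ exceeds $0.73$. By Eq. (26), $\gamma\tau>1.34$.
- Since $p>1.62+0.62B$, we have $\phi\le\sqrt B/(1.62+0.62B)$. This bound increases with $B$ and is below $0.391$ at $B=0.61$. So $\pi-\phi>2.75$.
- Since $(v-1)/v^3\le4/27$, we have $p(v-1)\le(140/27)(4/27)<1$. This says that $1-1/p<\gamma$, so $A\le\theta$ by Eq. (21).

The term $G_p$ is positive until $t_0=(\pi-\phi)/\Omega$. At time $t_0+t'$,

$$|G_p|\le\theta e^{-2.75\theta}\,e^{-\gamma t'}\min(1,\Omega t').$$

At the first sampling time $m\tau\ge t_0$, the factor $e^{-\gamma t'}\min(1,\Omega t')$ is at most $1/(e\theta)$. At all later sampling times together, it sums to at most $1/(e^{\gamma\tau}-1)<0.36$. The contribution of $G_p$ to $\sum G^-(m\tau)$ is therefore at most

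$$e^{-2.75\theta}(1/e+0.36\,\theta)<0.085,$$

because the left side decreases with $\theta$ and $\theta>0.73$. The integral in Eq. (20) contributes at most

$$\frac M{e^\tau-1}\le\frac{v^2/8}{e^{\ell v^2}-1}<0.037,$$

because the middle expression decreases with $v$ and $v\ge5/4$. Equation (28) gives $|F|^{1/2}<0.244$. This proves (B).

We can now finish the proof of the main result. A mode with $R(1)\le0$ has $\omega_0(k)>2\omega_0(k_0)$. Since $\omega_0^2/k^3$ decreases with $k$, such a mode has $k>4^{1/3}k_0$. By Eq. (25),

$$4\nu k>4^{4/3}\nu k_0>6.34\,\nu k_0>2\pi\nu k_0>V_c.$$

By (B), all these modes are stable for $V\le V_c$. By (A), every other mode is stable for $V<V_S(k)$ and loses stability through $\lambda=-1$ at $V=V_S(k)$. By Eq. (10), the minimizing wavenumber is unstable for $V>V_c$. This establishes all the statements made after Eq. (2).

### E. Harmonic tongues

Suppose that some free wave oscillates at the driving frequency, $\Omega(k)=\omega$. This is the case at any given $\omega$ once $\nu$ is small enough. For that wave, $G_p(\tau)=-Me^{-\gamma\tau}$, so $G(\tau)<0$. For small $k$, Eqs. (18) and (19) give $G(\tau)>0$. Hence $G(\tau)=0$ at some intermediate wavenumber, and this mode must be oscillatory.

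The comparison of coefficients that gave Eq. (13) applies directly to Eq. (20). The weights $m_j$ are replaced by the positive measure $|e^{-x\tau}-\xi_1|^2dM(x)$. When $G(\tau)=0$, it gives $R(1)<0$ and $R(-1)<0$.

Thus $F(1)>0$ on an interval of wavenumbers. *On that interval there is a harmonic tongue*, with a multiplier greater than $1$ for

$$V>V_H(k)=\frac1{k\sqrt{R(1)R(-1)}}.$$

These tongues are absent from [5,6] because, without memory, $R(1)$ and $R(-1)$ vanish together and never have the same sign. By the main result, they lie strictly above $V_c$.

## IV. Driving with Unequal Rise and Fall Times

We now allow $t_1\ne t_2$, and any depth. The multipliers are given exactly by Eqs. (6) and (7), with $\varepsilon=KV$. We show that the real-multiplier property survives every asymmetry.

**(C)** *Suppose $G(t)>0$ for $0<t\le\tau$. Then all multipliers with $|\lambda|\ge1$ are real, and the mode is stable if and only if $K^2V^2F(1)<1$ and $K^2V^2F(-1)<1$.*

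By Eq. (17) and the limiting argument of Section II C, it is enough to prove $\Psi_j\le0$ for $j\ge3$ in the finite approximations.

We first check that these approximations eventually have $\Omega<\omega$ whenever $s_{1,2}$ are complex. Equation (11) at $s=0$ gives $s_1s_2\le\omega_0^2$, so $\pi/\Omega\ge\pi/\omega_0$. By Eq. (12), $c_j<0$ for $j\ge3$, so $c_1+c_2\ge0$ and $G(\pi/\Omega)\le0$. The approximations converge uniformly to a function that is positive on $(0,\tau]$, and so eventually $\pi/\Omega>\tau$.

Put $r=t_1/T$. Since $\Omega\tau<\pi$, Eq. (15) can be written with principal branches as

$$\Psi_j=\sum_lc_l\,\Phi(\xi_j/\xi_l),\qquad\Phi(Z)=\frac{(Z^{2r}-1)(Z^{2-2r}-1)}{Z^2-1}.$$

The function $\Phi$ is analytic off the negative axis, is bounded near $0$, and tends to $1$ at infinity. On both sides of the cut it has the singular part $-2\sin^2(\pi r)/(Z+1)$. Cauchy's formula therefore gives

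$$\Phi(Z)=1-\int_0^\infty\frac{d\rho(x)}{Z+x},\qquad\frac{d\rho}{dx}=2\sin^2(\pi r)\,\delta(x-1)+\frac{\sin2\pi r}{\pi}\,\frac{x^{2-2r}-x^{2r}}{x^2-1}.$$

The measure $\rho$ is positive, because the two factors in the last term change sign together at $r=1/2$. Using $\sum c_l=0$ and then Eq. (14), we find

$$\Psi_j=\int_0^\infty R(-x/\xi_j)\,\frac{d\rho(x)}x\le0.$$

This proves (C).

The hypothesis of (C) holds at any depth when $\omega_0\le\omega$, as we see by applying Eqs. (18) and (19) to every half-period up to $\tau$. It also holds for the overdamped modes of a deep fluid.

In a deep fluid, $\omega_0/\nu k^2$ decreases with $k$. Let $k_1$ satisfy $\omega_0(k_1)=\omega$. If $\nu k_1^2\ge\omega/\omega_c$, every mode is of one of these two kinds. For such viscous fluids, the curves $V=1/\big(k\sqrt{F(\pm1)}\big)$, taken where $F(\pm1)>0$, give the whole stability diagram for every triangle wave.

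## V. Conclusion

The linear Faraday problem with delta-function forcing can be solved without discarding viscous memory. For $N$ kicks per period, it reduces to an $N\times N$ determinant at any depth. For a symmetric triangle wave on a deep fluid, the threshold is given by Eq. (2), and the onset is subharmonic for all parameter values, although harmonic tongues exist higher up.

We have not determined which tongue is lowest for finite depth or for an asymmetric waveform. In those cases Eq. (7) remains exact, and (A) and (C) settle every mode with $\omega_0\le\omega$. What is missing is a comparison between wavenumbers like that of Section III D. The nonlinear saturation of the waves is also outside the scope of this paper.
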